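\documentclass[12pt]{article}
\usepackage{latexsym,a4wide,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\pr}{\noindent{\bf Proof.}\ }
\newcommand{\ebox}{\hfill $\Box$\par\medskip}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Cayley graphs of diameter three near the Moore bound:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the Moore bound, a graph of maximum degree $d$ and diameter $3$ has at most
$d^3-d^2+d+1$ vertices. Bachrat\'y, \v Siagiov\'a and \v Sir\'a\v n (2019) showed that,
for infinitely many $d$, Cayley graphs of diameter $3$ reach the order $d^3-O(d^{2.5})$.
Their proof analyses the action of a subgroup of a Suzuki group on a generalised
quadrangle with polarity.

We give a short proof that rests on three one-line identities in a finite field and uses
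no finite geometry. For every $q=2^{2n+1}\ge 8$ and every difference basis $D$ of the
cyclic group of order $q-1$ we obtain a Cayley graph of order $q^2(q-1)$, degree
$q-1+2|D|$ and diameter $3$. One choice of $D$ gives the parameters of the original
theorem, and another lowers the degree to $q+2\sqrt{2q}-1$.

\vskip 3mm

\noindent{\em Keywords:} Degree-diameter problem; Moore bound; Cayley graph; Finite field;
Difference basis.
\end{abstract}

\section{Introduction}

The degree-diameter problem asks for the maximum number $n(d,k)$ of vertices in a graph
with maximum degree $d$ and diameter $k$. Counting vertices by their distance from a
fixed one gives the Moore bound $n(d,k)\le M(d,k)=1+d\sum_{i=0}^{k-1}(d-1)^i$; see
\cite{MS} for a survey. Delorme \cite{De} deduced from polarities of generalised polygons
that $\limsup_{d\to\infty}n(d,k)/M(d,k)=1$ for $k=2,3,5$. Cames van Batenburg and Korsky
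\cite{CK} have recently proved that this ratio tends to $1$ for every fixed $k$, and
further families approaching the bound appear in \cite{I+}. The graphs of \cite{CK} are
vertex-transitive but are not shown there to be Cayley graphs, and for $k=3$ the
estimates of \cite{CK} give the order $d^3-O(d^{17/6})$.
\smallskip

Write $Cay(d,k)$ for the corresponding maximum over Cayley graphs. The equality
$\limsup_{d\to\infty}Cay(d,k)/M(d,k)=1$ was proved for $k=2$ by \v Siagiov\'a and
\v Sir\'a\v n \cite{SS} (see also \cite{BS}), and for $k=3$ by Bachrat\'y, \v Siagiov\'a
and \v Sir\'a\v n \cite{BSS}. The main theorem of \cite{BSS} provides, for each
$q=2^{2n+1}$ with $n\ge 1$, a Cayley graph of diameter $3$, order $q^2(q-1)$ and degree
$q+2c_{q-1}+3$. Here $c_m\le 2\lceil\sqrt m\,\rceil$ is the least degree of a Cayley
graph of diameter $2$ of the cyclic group of order $m$. The proof in \cite{BSS}, the only
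one known to us, starts from the generalised quadrangle $W(q)$, its Tits polarity and a
group of $4\times 4$ matrices. It finds the five orbits of the group, checks that the
group commutes with the polarity, computes neighbourhoods and stabilisers, and then
repairs eight types of paths leaving the regular orbit.
\smallskip

The purpose of this note is to prove that theorem directly, and with a smaller degree. We
keep the plan of \cite{BS,BSS}, which is to restrict a polarity graph to a regular orbit
and to add $O(\sqrt q)$ edges at each vertex. Two things shorten the work. First, the
quadrangle and its polarity are replaced by a single pairing on $GF(q)^3$, from which the
regular action and the short walks can be read off. Second, all the added edges are
defined by one visibly invariant rule. They form copies of one bipartite graph of diameter
at most $3$, and these repair every lost walk.
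\smallskip

The ingredients have antecedents, although we use no results about them. Polarity graphs
of $W(q)$ were described by two equations in three coordinates by Lazebnik, Ustimenko and
Woldar \cite{LUW}, and our equations (\ref{perp}) are a symmetric variant of theirs; see
\cite{LW} for a survey of such graphs. The freedom in our exponent $\theta$ reflects the
self-polar quadrangles arising from translation ovals \cite[Chapter 12]{PT}. The graph on
points in general position with respect to a polarity was studied in \cite{BH}. Our group
$\Omega$ is one of the Suzuki $2$-groups of Higman \cite{Hi}, and our bipartite graphs
imitate Singer's description of a projective plane by a difference set \cite{Si}.
\smallskip

Section 2 introduces the pairing and its symmetries, and Section 3 finds short walks
between arbitrary points. The Cayley graphs are constructed in Section 4, which completes
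the proof. In Section 5 we compare them with the graphs of \cite{BSS} and show that our
argument covers those graphs too.

\section{A pairing, its norm and symmetries}

Throughout, $F=GF(q)$ with $q=2^{2n+1}$ and $n\ge 1$, and $\theta$ is a power of $2$ such
that $\theta^2-1$ is coprime to $q-1$. Since $q\equiv 2\pmod 3$, the reader may simply
take $\theta=2$; another value is used only for the comparison in Section 5. The map
$x\mapsto x^\theta$ is additive, and the map $x\mapsto x^{\theta+1}$ permutes $F$ because
$\theta+1$ is coprime to $q-1$.
\smallskip

For {\em points} $u=(u_1,u_2,u_3)$ and $v=(v_1,v_2,v_3)$ of $F^3$ put
\[ \ip uv=u_1v_1^\theta+u_2+v_3 \qquad\mbox{and}\qquad \nu(u)=\ip uu . \]
We call $\nu(u)$ the {\em norm} of $u$. Let $\Omega$ be the set of the $q^2$ points of
norm $0$, and let $V$ be the set of the other $q^2(q-1)$ points. We need two symmetric
relations. Points $u,v$ are {\em parallel}, $u\parallel v$, if they differ at most in the
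second coordinate. They are {\em orthogonal}, $u\perp v$, if $\ip vu=\ip uv=0$, that is, if
\begin{equation}\label{perp}
v_2=u_3+v_1u_1^\theta \qquad\mbox{and}\qquad v_3=u_2+u_1v_1^\theta .
\end{equation}
Thus, given $u$, there is exactly one point $v\perp u$ with any prescribed first
coordinate.

\begin{lem}\label{norm}
Let $u\in F^3$ and $\lambda\in F$. Exactly one point of norm $\lambda$ is parallel to
$u$, and exactly one point of norm $\lambda$ is orthogonal to $u$.
\end{lem}

\pr Adding an element of $F$ to the second coordinate adds it to the norm, which proves
the first claim. If $v\perp u$, then (\ref{perp}) gives
\[ \nu(v)=v_1^{\theta+1}+v_1u_1^\theta+u_1v_1^\theta+u_2+u_3
         =\nu(u)+(u_1+v_1)^{\theta+1}, \]
and this equals $\lambda$ for exactly one $v_1\in F$. \ebox

To describe the symmetries, define a product on $F^3$ by
\[ u*z=(u_1+z_1,\ u_2+z_2+u_1z_1^\theta,\ u_3+z_3+z_1u_1^\theta). \]
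It is associative, since $u_1z_1^\theta$ and $z_1u_1^\theta$ are additive in both $u_1$
and $z_1$. The origin is an identity element, and the equation $u*z=v$ can be solved for
$z$ one coordinate at a time, so $(F^3,*)$ is a group. Expanding, we find
\begin{equation}\label{shift}
\begin{split}
\ip{u*z}{v*z}&=(u_1+z_1)(v_1+z_1)^\theta+(u_2+z_2+u_1z_1^\theta)+(v_3+z_3+z_1v_1^\theta)\\
&=\ip uv+\nu(z).
\end{split}
\end{equation}
In particular $\nu(u*z)=\nu(u)+\nu(z)$, and hence $\Omega$ is a subgroup. For $r\in F^*$
the map $\delta_r(u)=(ru_1,r^{\theta+1}u_2,r^{\theta+1}u_3)$ is an automorphism of
$(F^3,*)$ that multiplies the pairing by $r^{\theta+1}$. The permutations
\[ g_{r,z}:\ u\mapsto \delta_r(u)*z \qquad (r\in F^*,\ z\in\Omega) \]
of $F^3$ form a group $G$, because $g_{r,z}$ followed by $g_{s,z'}$ is
$g_{rs,\,\delta_s(z)*z'}$.

\begin{lem}\label{group}
The group $G$ preserves $\Omega$, $V$, the relations $\perp$ and $\parallel$, and the
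ratios of norms of points of $V$. It acts regularly on $V$.
\end{lem}

\pr By (\ref{shift}), $g_{r,z}$ multiplies the pairing by $r^{\theta+1}$. Also, the first
and third coordinates of $g_{r,z}(u)$ do not involve $u_2$. This proves the first
sentence. Now let $u,v\in V$. For each $r\in F^*$ there is a unique $z\in F^3$ with
$\delta_r(u)*z=v$. It lies in $\Omega$ if and only if $r^{\theta+1}\nu(u)=\nu(v)$, which
holds for exactly one $r$. \ebox

\section{The walks arising from orthogonality}

The next lemma takes the place of the geometry of generalised quadrangles. The points in
it need not be distinct.

\begin{lem}\label{walk}
Let $u,v\in F^3$. After interchanging $u$ and $v$ if necessary, we have
\begin{itemize}
\item[{\rm (a)}] $u\parallel w\perp v$ for some point $w$, or
\item[{\rm (b)}] $u\perp w\perp w'\perp v$ for some points $w,w'$.
\end{itemize}
\end{lem}

\pr If $\ip vu=0$, then $w=(u_1,\,u_2+\ip uv,\,u_3)$ satisfies (a). By symmetry we may
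therefore assume that $\ip uv$ and $\ip vu$ are both non-zero. The map
$(s,t)\mapsto(st^\theta,s^\theta t)$ permutes $F^*\times F^*$, since the determinant
$1-\theta^2$ of its matrix of exponents is invertible modulo $q-1$. So we can choose
$s,t$ with $st^\theta=\ip uv$ and $s^\theta t=\ip vu$. Take $w\perp u$ with $w_1=v_1+t$,
and $w'\perp v$ with $w'_1=u_1+s$. By (\ref{perp}),
\[ \ip{w'}{w}=w'_1w_1^\theta+(v_3+w'_1v_1^\theta)+(u_2+u_1w_1^\theta)
   =(w'_1+u_1)(w_1+v_1)^\theta+\ip uv , \]
which is $st^\theta+\ip uv=0$. Symmetrically, $\ip{w}{w'}=ts^\theta+\ip vu=0$, and (b)
holds. \ebox

\section{Large Cayley graphs of diameter 3 from difference bases}

Let $D$ be a {\em difference basis} of $F^*$, that is, a subset such that every element
of $F^*$ has the form $\alpha/\beta$ with $\alpha,\beta\in D$. For $z\in\Omega$ let
\[ P(z)=\{u\in V:\ u\parallel z\}\qquad\mbox{and}\qquad N(z)=\{v\in V:\ v\perp z\}. \]
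By Lemma \ref{norm} the norm maps each of these sets bijectively onto $F^*$, and every
point of $V$ lies in $P(z)$ for exactly one $z$ and in $N(z')$ for exactly one $z'$. A
point $u\in P(z)$ equals $(z_1,z_2+\nu(u),z_3)$, and so
\begin{equation}\label{sides}
\ip vu=0\quad\mbox{and}\quad \ip uv=\nu(u)\ne 0\qquad\mbox{for all } u\in P(z),\ v\in N(z).
\end{equation}
In particular, $P(z)$ and $N(z)$ are disjoint. Let $B(z)$ be the bipartite graph in which
$u\in P(z)$ is joined to $v\in N(z)$ when $\nu(v)/\nu(u)\in D$. We define $\Gamma(D)$ to
be the graph on $V$ whose edges are the orthogonal pairs together with the edges of all
the graphs $B(z)$. There are no loops, as no point of $V$ is orthogonal to itself.

\begin{thm}\label{main}
Let $q=2^{2n+1}$ with $n\ge 1$, and let $D$ be a difference basis of $F^*$. Then
$\Gamma(D)$ is a Cayley graph of order $q^2(q-1)$, degree $q-1+2|D|$ and diameter $3$.
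\end{thm}

\pr By Lemma \ref{group}, $G$ is a group of automorphisms of $\Gamma(D)$ acting regularly
on the vertices, so $\Gamma(D)$ is a Cayley graph of $G$ \cite{Sab}. A vertex $u$ has
$q-1$ orthogonal neighbours by Lemma \ref{norm}. It has $|D|$ neighbours as a member of
some $P(z)$, and $|D|$ as a member of some $N(z')$. By (\ref{sides}), these three kinds of
neighbours $v$ are distinguished by which of $\ip uv$ and $\ip vu$ vanish. Hence the
degree is $d=q-1+2|D|$. Since $M(d,2)=d^2+1\le 9(q-1)^2+1<q^2(q-1)$ for $q\ge 8$, the
diameter is at least $3$.
\smallskip

Take two vertices in the same part of $B(z)$, with norms $\lambda$ and $\mu$, and write
$\lambda/\mu=\alpha/\beta$ with $\alpha,\beta\in D$. They have a common neighbour in the
other part: it has norm $\lambda\beta=\mu\alpha$ if they lie in $P(z)$, and norm
$\lambda/\alpha=\mu/\beta$ if they lie in $N(z)$. As every vertex of $B(z)$ has a
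neighbour in the other part, we obtain the following.
\begin{itemize}
\item[$(*)$] For each $z\in\Omega$, two vertices of $P(z)\cup N(z)$ are at distance at
most $3$, and at distance at most $2$ if both lie in $P(z)$ or both lie in $N(z)$.
\end{itemize}

Now let $u,v\in V$ and apply Lemma \ref{walk}. In case (a), let $u\in P(z)$. Since
$w\parallel u$, either $w=z$ or $w\in P(z)$. If $w=z$, then $v\in N(z)$ and $(*)$
applies. If $w\in P(z)$, then $w$ is within distance $2$ of $u$ and is adjacent to $v$.
\smallskip

In case (b), if $w,w'\in V$, then $uww'v$ is a walk in the graph. Otherwise we may assume
by symmetry that $w\in\Omega$, so that $u\in N(w)$. By Lemma \ref{norm}, the only point
of $\Omega$ orthogonal to $w$ is $w$ itself, so either $w'=w$ or $w'\in N(w)$. If $w'=w$,
then $v\in N(w)$ and $(*)$ applies. If $w'\in N(w)$, then $w'$ is within distance $2$ of
$u$ and is adjacent to $v$. In both cases the distance from $u$ to $v$ is at most $3$.
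\ebox

It remains to choose $D$. If $X=X^{-1}$ is a generating set of size $c_{q-1}$ for a
Cayley graph of $F^*$ of diameter $2$, then $X\cup\{1\}$ is a difference basis and a
proper subset of $F^*$. Adjoining any further element gives $|D|=c_{q-1}+2$, and Theorem
\ref{main} yields precisely the degree $q+2c_{q-1}+3$ stated in \cite{BSS}.
\smallskip

For an explicit choice, let $\gamma$ generate $F^*$, let $m=2^n$, and put
\[ D=\{\gamma^i:\ 0\le i<m\}\cup\{\gamma^{jm}:\ 1\le j\le m\}. \]
The differences $jm-i$ are the integers from $1$ to $m^2=q/2$. Together with their
negatives and $0$ they cover all residues modulo $q-1$, so $D$ is a difference basis of
size $2m=\sqrt{2q}$. The resulting degree $d$ satisfies $q=d-O(\sqrt d)$, and we have
proved:

\begin{cor}\label{cor}
For each $q=2^{2n+1}$ with $n\ge 1$ there is a Cayley graph of diameter $3$, degree
$d=q+2\sqrt{2q}-1$ and order $q^2(q-1)=d^3-O(d^{2.5})$. Consequently,
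\[ \limsup_{d\to\infty}\ Cay(d,3)/M(d,3)=1. \]
\end{cor}

\section{Remarks}

The degree in Corollary \ref{cor} is at most $q+2c_{q-1}-1$, whatever the exact value of
$c_{q-1}$. Indeed, $q-1$ is odd, so $c_{q-1}=2j$ is even. In an abelian group, at most
$2j^2+2j+1$ elements are words of length at most $2$ in $j$ generators and their
inverses. Hence $2j^2+2j+1\ge q-1=2m^2-1$, which forces $j\ge m$, that is,
$c_{q-1}\ge\sqrt{2q}$.
\smallskip

The last two paragraphs of the proof of Theorem \ref{main} apply to any graph on $V$ that
contains all orthogonal pairs as edges and satisfies $(*)$. Although this is not needed
above, the particular graph $C(G,S^*)$ of \cite{BSS}, where
$S^*=S\cup S_1\cup S_2\cup S_3$, is of this kind. Take $\theta=2^{n+1}$, which is allowed
since $\theta^2-1=2q-1$, and write $M(r;a,b)$ for $g_{r,z}$ with
$z=(a,b,b+a^{\theta+1})$. Composing from left to right gives
\[ M(r;a,b)M(s;a',b')=M(rs;\ as+a',\ bs^{\theta+1}+b'+as(a')^\theta), \]
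which is the multiplication rule of the matrices so denoted in \cite{BSS}. Identify
$M(r;a,b)$ with the image $(a,\,b,\,b+a^{\theta+1}+r^{\theta+1})$ of the point
$o=(0,0,1)$. This image is orthogonal to $o$ exactly when $b=1$ and
$a^{\theta+1}+r^{\theta+1}=1$. Raised to the power $\theta$, the last equation reads
$a^{\theta+2}+r^{\theta+2}=1$, and these are the conditions defining $S$ in \cite{BSS}.
So $S$ gives the orthogonal pairs.
\smallskip

Next, $o$ lies in $N(z)$ for $z=(1,1,0)$ and in $P(z')$ for $z'=(0,1,1)$. The stabilisers
of $z$ and $z'$ are $H_1=\{M(r;r{+}1,r{+}1):\ r\in F^*\}$ and
$H_2=\{M(r;0,1{+}r^{\theta+1}):\ r\in F^*\}$. They have order $q-1$, so by Lemma
\ref{group} the first is regular on $N(z)$ and the second on both $P(z')$ and $N(z')$. In
\cite{BSS} the sets $S_1$ and $S_2$ are chosen to give Cayley graphs of $H_1$ and $H_2$
of diameter $2$. Thus distances within $N(z)$ and within $P(z')$ are at most $2$. The
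generator $M(1;1,1)\in S_3$ joins $o$ to $(1,1,1)\in N(z')$, and the images of this edge
under $H_2$ match $P(z')$ with $N(z')$. Since $G$ is transitive on $\Omega$, property
$(*)$ follows. Incidentally, the other generator $M(1;1,0)$ listed in $S_3$ is the
inverse of $M(1;1,1)$, so the graph of \cite{BSS} in fact has degree at most
$q+2c_{q-1}+1$.

\end{document}
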